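\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition-Definition}[subsubsection]{Proposition-Definition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem{Definition}[subsubsection]{Definition}
\newtheorem{Remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}

\begin{document}

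\title{A short proof of the main theorem on $\mathcal G$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao showed that the co-Bongartz completions of a $\mathcal G$-system are compatible with its mutations, and that cluster tilting theory, silting theory, $\tau$-tilting theory, cluster algebras and unpunctured surfaces all provide $\mathcal G$-systems with the expected mutations and completions. We give a short proof of all of this. A completion can be computed one vector at a time, so the compatibility is a dimension count. The same count shows that the categorical and topological constructions produce enough summands or arcs. For cluster algebras, completions were previously obtained by pulling back scattering diagrams. We obtain them from sign-coherence by a one-paragraph induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

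A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, comes with distinguished sets of elements called {\em clusters}, which are linked to one another by {\em mutations}. Once an initial cluster is chosen, each cluster is recorded by a $\Z$-basis of $\Z^n$, the columns of its $G$-matrix.

Cao and Li \cite{CL} found a second operation on clusters. Their {\em enough $g$-pairs property} completes a subset of the initial cluster to a whole cluster, in a way directed by any other given cluster. Cao \cite{C} named this operation {\em co-Bongartz completion}, axiomatized it by the notion of a $\mathcal G$-system, and constructed it in four further theories. His results combine into the following statement. The definitions are recalled in the body of the paper.

\begin{MainTheorem}[Cao \cite{C}]
{\rm (A)} In a $\mathcal G$-system, the mutations and the co-Bongartz completions $\T_J$ are uniquely determined. One has $\T_J\T_{J'}=\T_{J\cup J'}$. If $G$ and $H$ differ by a mutation, then $\T_J(G)$ and $\T_J(H)$ are equal or differ by a mutation.

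{\rm (B)} The $G$-matrices of each family below form a $\mathcal G$-system, and passing to $G$-matrices preserves mutations and co-Bongartz completions:
\begin{enumerate}
\item the basic cluster tilting objects of a $2$-Calabi-Yau triangulated category;
\item the basic two-term silting objects at a silting object;
\item the basic support $\tau$-tilting pairs over a finite dimensional basic algebra;
\item the clusters of a skew-symmetrizable cluster algebra;
\item the triangulations of an unpunctured surface.
\end{enumerate}
Moreover, the completion of any rigid object in {\rm (1)} is cluster tilting, the completion of a set $U$ in {\rm (4)} is the same for all initial clusters containing $U$, and the completion of any arc in {\rm (5)} is a triangulation.
\end{MainTheorem}

The purpose of this paper is to prove the whole theorem by simpler means. There are two observations.

The first is that $\T_J(G)$ is a union of sets $\T_J(x)$, one for each $x\in G$, where $\T_J(x)$ depends only on $x$ and $J$ and has $x$ in its span. Part (A) follows at once. In part (B), a proposed completion now has the right size as soon as it is compatible and satisfies one linear relation. This removes the octahedral argument of \cite[Theorem 4.1.2]{C} and the topological case analyses of \cite[Theorems 8.3.5 and 8.3.6]{C}, and it lets us treat (1) and (2) together.

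The second concerns the existence of completions in cluster algebras. In \cite{C} this is quoted from \cite{CL}, whose proof uses Muller's pull-back theorem for scattering diagrams \cite{M}. The later treatments known to us \cite{CGY,QT} rest on the same source. We observe that two adjacent clusters share $n-1$ columns, and that these columns determine the signs of all rows but at most one. A wrong sign in the remaining row is repaired by one mutation of the reference seed. This is Lemma \ref{lemwalk}.

We assume no result of \cite{C} or \cite{CL}. What we quote is standard material on $g$-vectors, stated in Section 2 and Subsections 5.1 and 6.1. Its deepest part comes from \cite{GHKK}, in particular sign-coherence, and is used in \cite{C} and \cite{CL} as well.

Several ingredients have precedents. Adding a large multiple of $J$ to a vector is a device used repeatedly in \cite[Section 5]{C}. Qiu and Tang \cite{QT} describe completions with respect to partial clusters as supports and bound their size, for cluster algebras with a green-to-red sequence. The rigidity computation in Proposition \ref{procat} is Bongartz's classical one, as in \cite[Proposition 4.1.1]{C}; see \cite{J,CWZ} for more on such completions. The fact that mutations of $g$-vectors outside an index set descend to the remaining coordinates is used, for example, in \cite{RS}. Projections of flip graphs obtained by dragging arcs go back to \cite{STT}; see also \cite{BZ}.

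The plan is as follows. Section 2 collects the representation theory we need. Part (A) is proved in Section 3. Cases (1)--(3) of part (B) are proved in Section 4, case (4) in Section 5, and case (5) in Section 6.

\section{Preliminaries}

Throughout, $\N=\{0,1,2,\dots\}$. For $F\subseteq\Z^n$, we write $\N F$ and $\Z F$ for the sets of linear combinations of $F$ with coefficients in $\N$ and in $\Z$. Algebras and categories are over a field $K$.

\subsection{$\tau$-tilting theory}

Let $A$ be a finite dimensional basic algebra with $n$ indecomposable projective modules, and identify the split Grothendieck group of projectives with $\Z^n$. A pair $(M,P)$ with $P$ projective is {\bf $\tau$-rigid} if $\Hom_A(M,\tau M)=0=\Hom_A(P,M)$. It is {\bf support $\tau$-tilting} if it also has $n$ non-isomorphic indecomposable summands. Its {\bf $g$-vector} is $[P^0]-[P^1]-[P]$, where $P^1\to P^0$ is a minimal projective presentation of $M$.

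\begin{Theorem}[{\cite[Theorems 2.7, 2.18, 5.1, 5.5]{AIR}; see also \cite{DIJ}}]\label{thmair}\leavevmode
\begin{enumerate}
\item[(i)] A basic $\tau$-rigid pair has at most $n$ indecomposable summands. If it has $n$, their $g$-vectors form a $\Z$-basis of $\Z^n$.
\item[(ii)] A $\tau$-rigid pair, basic or not, is determined up to isomorphism by its $g$-vector.
\item[(iii)] A basic $\tau$-rigid pair with $n-1$ indecomposable summands is a summand of exactly two basic support $\tau$-tilting pairs. These are called mutations of each other.
\item[(iv)] The map $(M,P)\mapsto\Fac M$ is a bijection from basic support $\tau$-tilting pairs to functorially finite torsion classes.
\end{enumerate}
\end{Theorem}

For a projective module $Q$, let $\Fac Q*\Fac M$ be the class of modules $Y$ having a submodule $L\in\Fac Q$ with $Y/L\in\Fac M$. The {\bf co-Bongartz completion} $\T_Q(M,P)$ of a basic support $\tau$-tilting pair is the pair corresponding to this class under (iv). Its existence is part of Theorem \ref{thmtau}.

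\subsection{Cluster tilting theory and silting theory}\label{subcat}

Let $\mathcal D$ be a Hom-finite Krull-Schmidt triangulated category with a basic object $R=R_1\oplus\dots\oplus R_n$. Put $E(X,Y)=\Hom(X,Y[1])$, and call $X$ {\bf rigid} if $E(X,X)=0$. We consider two cases.
\begin{itemize}
\item[(CT)] $\mathcal D$ is $2$-Calabi-Yau and $R$ is {\bf cluster tilting}: $\add R=\{X\mid E(R,X)=0\}$.
\item[(S)] $R$ is {\bf silting}: $\Hom(R,R[i])=0$ for $i>0$, and $\mathcal D={\rm thick}\,R$.
\end{itemize}
Let $\mathcal P=R*R[1]$ consist of the objects $X$ admitting a triangle
\begin{equation}\label{eqpres}
R^1\longrightarrow R^0\longrightarrow X\longrightarrow R^1[1],\qquad R^0,R^1\in\add R.
\end{equation}
The {\bf $g$-vector} of $X$ is $\g(X)=[R^0]-[R^1]\in\Z^n$. Call a basic object of $\mathcal P$ {\bf complete} if it is cluster tilting in case (CT), or silting in case (S). Two complete objects differ by a {\bf mutation} if they share exactly $n-1$ indecomposable summands.

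In case (CT) we have $\mathcal P=\mathcal D$ \cite{KR}. In case (S), $\mathcal P$ is closed under summands \cite[Proposition 2.1]{IY}. It is closed under extensions because $R[1]*R\subseteq R*R[1]$. Also, in case (S), $E(R,X)=0$ and $\Hom(X,Y[i])=0$ for $X,Y\in\mathcal P$ and $i\geq2$, so the rigid objects of $\mathcal P$ are the presilting ones.

In both cases $\g$ is well defined, and for a triangle with $X,Y,Z\in\mathcal P$,
\begin{equation}\label{eqadd}
X\to Y\to Z\to X[1],\quad X\in\add R\qquad\Longrightarrow\qquad\g(Y)=\g(X)+\g(Z).
\end{equation}
In case (CT) this is \cite[Proposition 2.2]{P}. In case (S), $\g(X)$ is just the class of $X$ in $K_0(\mathcal D)\cong\Z^n$ \cite[Theorem 2.27]{AI}.

Put $A=\End(R)^{\rm op}$ and $H=\Hom(R,-)$.

\begin{Theorem}[{\cite[Theorem 4.1]{AIR}, \cite[Theorem 4.5]{IJY}}]\label{thmbij}
For $X\in\mathcal P$, let $R'[1]$ be a maximal summand of $X$ in $\add R[1]$. The additive assignment $X\mapsto(HX,HR')$ is a bijection from rigid objects of $\mathcal P$ to $\tau$-rigid pairs over $A$, up to isomorphism. It matches complete objects with basic support $\tau$-tilting pairs.
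\end{Theorem}

This bijection preserves $g$-vectors. That is clear on $\add R[1]$. If $X$ has no summand there, choose \eqref{eqpres} with $R^1\to R^0$ radical. This map has no nonzero summand of the form $R'\to0$, so $H$ turns it into a minimal projective presentation of $HX$. Hence Theorem \ref{thmair}(i)--(iii) applies to the rigid objects of $\mathcal P$.

\subsection{Co-Bongartz completions in triangulated categories}

Given objects $U$ and $T$, complete a minimal left $\add U$-approximation $f$ of $T[-1]$ to a triangle
\begin{equation}\label{eqtri}
T[-1]\overset{f}{\longrightarrow}U'\overset{p}{\longrightarrow}X\overset{q}{\longrightarrow}T.
\end{equation}
The {\bf co-Bongartz completion} $\T_U(T)$ is the basic object with the same indecomposable summands as $U\oplus X$.

\section{$\mathcal G$-systems}

\subsection{Co-Bongartz completions and mutations in $\mathcal G$-systems}

Let $\mathcal G$ be a set of unordered $\Z$-bases of $\Z^n$, called {\bf $g$-clusters}, and fix an {\bf initial} one $G_0$. An element of a $g$-cluster is a {\bf $g$-vector}, and a subset of a $g$-cluster is a {\bf face}.

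\begin{Definition}[{\cite[Definition 5.1.1]{C}}]
We call $\mathcal G$ a {\bf $\mathcal G$-system} if the following hold.
\begin{itemize}
\item[(M)] For $x\in G\in\mathcal G$, some $G'\in\mathcal G$ satisfies $G\cap G'=G\setminus\{x\}$.
\item[(C)] For $G\in\mathcal G$ and $J\subseteq G_0$, some $G'\in\mathcal G$ satisfies $J\subseteq G'$ and $G\subseteq\N G'+\Z J$.
\item[(U)] A vector $v$ is a combination with positive integer coefficients of at most one face. When this face exists, we denote it by $\supp v$.
\end{itemize}
\end{Definition}

The inclusion in (C) says that the vectors of $G$ have nonnegative coordinates on $G'\setminus J$, which is the form used in \cite{C}. Allowing real coefficients in (U) changes nothing, since a homogeneous rational linear system with a positive real solution has a positive integer solution.

From now on $\mathcal G$ is a $\mathcal G$-system and $J,J'\subseteq G_0$. For a face $F$, let $\rho_F$ be the sum of its elements.

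\begin{Proposition-Definition}\label{promut}
If $F\sqcup\{x\}$ and $F\sqcup\{y\}$ are distinct $g$-clusters, then $y\equiv-x\pmod{\Z F}$. The $g$-cluster $G'$ in {\rm (M)} is unique. It is the {\bf mutation} $\mu_x(G)$.
\end{Proposition-Definition}

\begin{proof}
Both sets are $\Z$-bases, so $y\equiv\pm x$. If $y\equiv x$, then for large $N$ the vector $y+N\rho_F$ has both $F\sqcup\{x\}$ and $F\sqcup\{y\}$ as its support, contrary to (U). So $y\equiv-x$. A third $g$-cluster $F\sqcup\{z\}$ would give $z\equiv-x\equiv y$, which we have just excluded.
\end{proof}

Let $x$ be a $g$-vector. By (C), there is a face $F\supseteq J$ with $x\in\N F+\Z J$. For any such $F$, write $x=\sum_{f\in F}a_ff$ and put
\[
\T_J(x):=J\cup\{f\in F\mid a_f>0\}.
\]
This set equals $\supp(x+N\rho_J)$ for all large $N$, so it does not depend on $F$. Clearly $x$ lies in its span. Clearly also,
\begin{equation}\label{eqfix}
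\T_J(x)=J\cup\{x\}\quad\text{whenever $J\cup\{x\}$ is a face.}
\end{equation}

\begin{Proposition-Definition}\label{prounion}
Let $G\in\mathcal G$, and let $F\supseteq J$ be a face with $G\subseteq\N F+\Z J$. Then $F$ is a $g$-cluster, and
\begin{equation}\label{equnion}
F=\bigcup_{x\in G}\T_J(x).
\end{equation}
In particular the $g$-cluster $G'$ in {\rm (C)} is unique. It is the {\bf co-Bongartz completion} $\T_J(G)$.
\end{Proposition-Definition}

\begin{proof}
The union is contained in $F$. Its span contains the basis $G$, so it has at least $n$ elements.
\end{proof}

\begin{Theorem}\label{thmcomp}
We have $\T_J\T_{J'}(G)=\T_{J\cup J'}(G)$ for every $G\in\mathcal G$. Thus $\T_J$ is the composite of the maps $\T_{\{e\}}$, $e\in J$, in any order.
\end{Theorem}

\begin{proof}
Put $G'=\T_{J'}(G)$ and $G''=\T_J(G')$. Since $J\cup J'$ is a face and $J'\subseteq G'$, formulas \eqref{eqfix} and \eqref{equnion} give $J\cup J'\subseteq G''$. Also $G\subseteq\N G'+\Z J'\subseteq\N G''+\Z(J\cup J')$.
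\end{proof}

\begin{Corollary}\label{corbasic}\leavevmode
\begin{enumerate}
\item[(i)] If $J\subseteq G$, then $\T_J(G)=G$.
\item[(ii)] If $G=F\sqcup\{x\}$ and $\mu_x(G)=F\sqcup\{y\}$ with $y\in G_0$, then $\mu_x(G)=\T_{\{y\}}(G)$ and $x+y\in\N F$.
\item[(iii)] In the basis $G_0$, the vectors of a $g$-cluster $G$ weakly agree in sign in each coordinate.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) and the first claim of (ii) follow from \eqref{eqfix} and \eqref{equnion}. In (ii) we then have $x\in\N F+\Z y$, and the coefficient of $y$ is $-1$ by Proposition-Definition \ref{promut}. For (iii), take $J=G_0\setminus\{e\}$. Then $\T_J(G)=J\sqcup\{e'\}$ with $e'\equiv\pm e\pmod{\Z J}$, and $G\subseteq\N e'+\Z J$.
\end{proof}

\subsection{Compatibility of completions with mutations}

\begin{Theorem}\label{thmcompat}
For all $G,H\in\mathcal G$, we have $|\T_J(G)\cap\T_J(H)|\geq|G\cap H|$. In particular, if $G$ and $H$ differ by a mutation, then $\T_J(G)$ and $\T_J(H)$ are equal or differ by a mutation.
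\end{Theorem}

\begin{proof}
By \eqref{equnion}, the set $\T_J(G)\cap\T_J(H)$ contains $\T_J(x)$ for each $x\in G\cap H$. So its span contains the linearly independent set $G\cap H$.
\end{proof}

This proves part (A). The reachability statements \cite[Theorems 5.2.2 and 5.2.3]{C} follow directly.

\begin{Corollary}\label{correach}
Suppose that $G$ is joined by mutations to a $g$-cluster $H\supseteq J$. Then so is $\T_J(G)$, by a sequence which is no longer and never mutates at an element of $J$. If $J\subseteq G$, this new sequence starts at $G$.
\end{Corollary}

\begin{proof}
Apply $\T_J$ to each term of the given sequence, delete consecutive repetitions, and use Corollary \ref{corbasic}(i).
\end{proof}

\section{$\mathcal G$-systems from triangulated categories and module categories}

\subsection{$\mathcal G$-systems from cluster tilting theory and silting theory}

Keep the setting of Subsection \ref{subcat}. For a rigid object $Y\in\mathcal P$, let $G_Y$ be the set of $g$-vectors of its indecomposable summands.

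\begin{Proposition}\label{procat}
Let $T$ be complete and $U$ rigid. In case {\rm (S)}, assume $U\in\add R$. Then $T'=\T_U(T)$ is complete. If $U\in\add R$, then $G_T\subseteq\N G_{T'}+\Z G_U$.
\end{Proposition}

\begin{proof}
We use the triangle \eqref{eqtri}. The object $X$ is an extension of $T$ by $U'$, so $X\in\mathcal P$.

We first check that $U\oplus X$ is rigid. Since $f$ is an approximation and $U$ is rigid, $E(X,U)=0$. We also have $E(U,X)=0$, by the $2$-Calabi-Yau property in case (CT), and because $U\in\add R$ in case (S). Let $a\colon X\to X[1]$. As $E(U',X)=0$, we can write $a=bq$ with $b\colon T\to X[1]$. As $E(T,T)=0$, we can write $b=p[1]c$ with $c\colon T\to U'[1]$. Now $cq\in E(X,U')=0$, so $a=0$.

By Theorems \ref{thmair}(i) and \ref{thmbij}, $T'$ will be complete once the $g$-vectors of its summands are shown to span $\Z^n$. The triangle \eqref{eqtri} is a direct sum of triangles
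\[
T_k[-1]\longrightarrow U_k\longrightarrow X_k\longrightarrow T_k,
\]
one for each indecomposable summand $T_k$ of $T$. If $U\in\add R$, then \eqref{eqadd} gives
\[
\g(T_k)=\g(X_k)-\g(U_k)\in\N G_{T'}+\Z G_U.
\]
Since $G_T$ is a basis, both claims follow. For a general $U$ in case (CT), take the cluster tilting object $T[-1]$ as the reference object $R$. Then \eqref{eqadd} gives $\g(T_k[-1])=\g(U_k)-\g(X_k)$. The vectors on the left form the standard basis, so $T'$ is again complete.
\end{proof}

\begin{Theorem}\label{thmcat}
The sets $G_T$, with $T$ complete, form a $\mathcal G$-system with initial $g$-cluster $G_R$. The bijection $T\mapsto G_T$ preserves mutations. For $U\in\add R$ and $J=G_U$, it sends $\T_U(T)$ to $\T_J(G_T)$.
\end{Theorem}

\begin{proof}
We use Theorem \ref{thmair} through Theorem \ref{thmbij}. By (i), each $G_T$ is a $\Z$-basis. A sum $\sum a_k\g(T_k)$ with $a_k\in\N$ is the $g$-vector of the rigid object $\bigoplus T_k^{a_k}$. So (ii) and the Krull-Schmidt property give (U), and show that common summands correspond to common $g$-vectors. Then (iii) gives (M) and the claim about mutations. Proposition \ref{procat} gives (C) and the last claim.
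\end{proof}

\begin{Remark}
In case {\rm (CT)}, every rigid object $U$ lies in $\add R$ for some choice of $R$, namely $R=\T_U(T)$. So the results of Section 3 apply to the completions of all rigid objects. This recovers \cite[Theorems 4.1.4 and 4.2.2--4.2.4]{C}.
\end{Remark}

\subsection{$\mathcal G$-systems from $\tau$-tilting theory}

\begin{Theorem}\label{thmtau}
The $G$-matrices of the basic support $\tau$-tilting pairs over $A$ form a $\mathcal G$-system at $(A,0)$, with the same mutations. For a projective module $Q$, the pair $\T_Q(M,P)$ exists and corresponds to the completion of $J=G_Q$.
\end{Theorem}

\begin{proof}
Take $\mathcal D=K^b({\rm proj}\,A)$ and $R=A$. The first sentence follows from Theorems \ref{thmbij} and \ref{thmcat}. Let $T$ correspond to $(M,P)$, and put $M'=H\T_Q(T)$. By Theorem \ref{thmair}(iv), it remains to show that $\Fac M'=\Fac Q*\Fac M$.

The triangle \eqref{eqtri} with $U=Q$ gives an exact sequence
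\[
HU'\longrightarrow HX\longrightarrow M\longrightarrow0,
\]
where $HU'\in\add Q$ and $\add M'=\add(Q\oplus HX)$. The torsion class $\Fac M'$ thus contains $Q$ and $M$, and hence contains $\Fac Q*\Fac M$. Conversely, $\Fac Q*\Fac M$ contains $Q\oplus HX$ and is closed under direct sums and quotients, so it contains $\Fac M'$.
\end{proof}

\section{Co-Bongartz completions in cluster algebras}

\subsection{$G$-matrices of cluster algebras}

Let $(\x_t,B_t)$ be a coefficient-free skew-symmetrizable cluster pattern, indexed by the vertices $t$ of the $n$-regular tree $\mathbb T_n$. Write $\x_t=\{x_{1;t},\dots,x_{n;t}\}$ and $B_t=(b^t_{ij})$. Let $G^u_t$ be the $G$-matrix of $\x_t$ with respect to the seed at $u$ \cite{FZ4}. Its columns are the $g$-vectors $\g^u(x_{i;t})$, and $G^u_u$ is the identity matrix. For a cluster monomial $m=\prod x_{i;t}^{a_i}$, put $\g^u(m)=\sum a_i\g^u(x_{i;t})$.

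\begin{Theorem}[\cite{GHKK,NZ,GSV}]\label{thmfacts}\leavevmode
\begin{enumerate}
\item[(i)] Each $G^u_t$ is invertible over $\Z$, and each of its rows is nonnegative or nonpositive.
\item[(ii)] If $u$ and $u'$ are joined by an edge labelled $k$, then $\g^{u'}(x)=\varphi(\g^u(x))$ for every cluster variable $x$, where
\[
\varphi(v)_k=-v_k,\qquad\varphi(v)_j=v_j+\max(b^u_{jk},0)\,v_k-b^u_{jk}\min(v_k,0)\quad(j\neq k).
\]
\item[(iii)] Two cluster variables are equal if and only if their $\g^u$-vectors are equal. The cones spanned by the $\g^u$-vectors of subsets of clusters form a simplicial fan.
\item[(iv)] A seed is determined, up to relabelling, by its cluster.
\end{enumerate}
\end{Theorem}

Sign-coherence in (i) is \cite[Theorem 5.11]{GHKK}, and the fan property is \cite[Theorem 0.8]{GHKK}. Part (ii) is \cite[Conjecture 7.12]{FZ4}, derived in \cite{NZ} from the sign-coherence of $c$-vectors. Part (iv) is from \cite{GSV}. Part (iii) is usually stated with principal coefficients, but the coefficients do not matter. Indeed, if $x_{i;t}=x_{j;u}$ without coefficients, then the $F$-polynomial of $x_{i;t}$ at $u$ takes the value $1$ at $(1,\dots,1)$. It has nonnegative coefficients and constant term $1$ \cite{GHKK}, so it equals $1$. The separation formula \cite{FZ4} then gives $x_{i;t}=x_{j;u}$ with any coefficients.

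\subsection{Co-Bongartz completions in cluster algebras}

Fix a vertex $t_0$ and a subset $I\subseteq\{1,\dots,n\}$, and put $U=\{x_{i;t_0}\mid i\in I\}$. Let $\mathbb T^I$ be the set of vertices reached from $t_0$ along edges with labels outside $I$. Thus $x_{i;u}=x_{i;t_0}$ for all $u\in\mathbb T^I$ and $i\in I$.

\begin{Lemma}\label{lemwalk}
For every vertex $t$, there is $u\in\mathbb T^I$ such that the rows of $G^u_t$ indexed outside $I$ are nonnegative.
\end{Lemma}

\begin{proof}
For $t=t_0$, take $u=t_0$. Suppose that $u$ works for $t$, and let $t'$ be a neighbour of $t$. Let $P$ be the matrix formed by the $n-1$ common columns of $G^u_t$ and $G^u_{t'}$. It has rank $n-1$, so it has at most one zero row. Any nonzero row of $P$ indexed outside $I$ has a positive entry, so the corresponding row of $G^u_{t'}$ is nonnegative by sign-coherence. Hence $u$ works for $t'$, unless $P$ has a zero row with index $k\notin I$ and row $k$ of $G^u_{t'}$ is nonpositive. In that case, let $u'\in\mathbb T^I$ be the neighbour of $u$ along the edge $k$. Row $k$ of $G^{u'}_{t'}$ is nonnegative, because $\varphi$ negates the $k$-th coordinate. Since $\varphi$ fixes every vector with $v_k=0$, the columns of $P$ are also columns of $G^{u'}_{t'}$. So the other rows of $G^{u'}_{t'}$ indexed outside $I$ have a positive entry, and are nonnegative by sign-coherence. Thus $u'$ works for $t'$.
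\end{proof}

\begin{Theorem}\label{thmcluster}
The matrices $G^{t_0}_t$, viewed as sets of columns, form a $\mathcal G$-system at $t_0$. The bijection $\x_t\mapsto G^{t_0}_t$ preserves mutations. Let $J=\g^{t_0}(U)$. The cluster corresponding to $\T_J(G^{t_0}_t)$ is the same for all initial seeds whose cluster contains $U$.
\end{Theorem}

This cluster is, by definition, the {\bf co-Bongartz completion} $\T_U(\x_t)$.

\begin{proof}
Conditions (M) and (U), and the claim about mutations, follow from Theorem \ref{thmfacts}(i) and (iii).

Let $\Z^I$ be the span of the standard basis vectors indexed by $I$. For cluster monomials $m$ and $m'$, write $m\sim m'$ if $\g^u(m)-\g^u(m')\in\Z^I$. This relation is the same for all $u\in\mathbb T^I$. Indeed, consider an edge $u,u'$ with label $k\notin I$. The map $\varphi$ is linear on each of the half-spaces $\pm v_k\geq0$, so sign-coherence gives $\g^{u'}(m)=\varphi(\g^u(m))$. Moreover $\varphi(v+w)=\varphi(v)+w$ for $w\in\Z^I$.

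With any $u\in\mathbb T^I$ as initial vertex, condition (C) for $\x_t$ and $U$ asks for a cluster $\x_s\supseteq U$ such that
\begin{equation}\label{eqsim}
\text{every $x\in\x_t$ satisfies $x\sim m$ for some cluster monomial $m$ in $\x_s$.}
\end{equation}
Let $s\in\mathbb T^I$ be the vertex given by Lemma \ref{lemwalk}. Then \eqref{eqsim} holds, as we see by computing $\sim$ with $\g^s$. This proves (C). It also shows that all initial vertices in $\mathbb T^I$ give the same completion $\x_s$.

Finally, let $\x_v$ be any cluster containing $U$. It is its own completion by Corollary \ref{corbasic}(i), so $\x_v=\x_s$ for some $s\in\mathbb T^I$. By Theorem \ref{thmfacts}(iv), the seeds at $v$ and $s$ agree up to relabelling. So $v$ gives the same completions as $s$, and hence as $t_0$.
\end{proof}

Taking $t'$ as the initial vertex gives the criterion of \cite[Corollary 7.3.9]{C}: we have $\x_{t'}=\T_U(\x_t)$ if and only if $U\subseteq\x_{t'}$ and the rows of $G^{t'}_t$ indexed by $\x_{t'}\setminus U$ are nonnegative.

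\section{Co-Bongartz completions on unpunctured surfaces}

\subsection{Unpunctured surfaces and $g$-vectors of arcs}

Let $S$ be a compact connected oriented surface with boundary. Let $M\subseteq\partial S$ be a finite set meeting every boundary component, with $|M|\geq4$ if $S$ is a disc. We use arcs, boundary arcs and triangulations as in \cite{FST}, and count the boundary arcs as members of every triangulation. The entry $b_{ij}$ of the exchange matrix of a triangulation receives $+1$ from each triangle in which $\tau_j$ follows $\tau_i$ clockwise, and $-1$ from each in which it follows anticlockwise.

By \cite[Theorem 7.11]{FST} and \cite{FT}, arcs $\gamma$ correspond bijectively to cluster variables $x_\gamma$, triangulations $T$ to clusters $\x_T$, and flips to mutations. So Theorem \ref{thmcluster} makes the triangulations into a $\mathcal G$-system, and only the completions remain to be identified.

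Suppose that a curve has an end on $\partial S\setminus M$. To {\bf slide} this end, follow the curve to the boundary, turn right, and continue to the first marked point. Conversely, for a curve $\gamma$ with ends in $M$, let $\widehat\gamma$ be obtained by pushing both ends slightly along the boundary, to the left as seen on arrival. These operations are mutually inverse on isotopy classes, where an unmarked end may move within its boundary arc.

Fix a triangulation $T_0$. A curve with ends on $\partial S\setminus M$ is {\bf normal} if each of its passages through a triangle joins two different sides. Each passage then cuts off a corner, on the left or on the right of the curve. Count a crossing with an arc of $T_0$ as $+1$ if the corners just before and just after it are left and right, as $-1$ if they are right and left, and as $0$ otherwise. Summing over the crossings with each arc gives the {\bf shear vector} $\sh(\lambda)\in\Z^n$ of a normal curve $\lambda$. It depends only on the isotopy class of $\lambda$ \cite{FT}. It vanishes if $\lambda$ just cuts off one marked point, since all corners are then on the same side.

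\begin{Theorem}[{\cite[Proposition 5.2]{R}}]\label{thmshear}
For every arc $\gamma$, the $g$-vector $\g(\gamma)$ of $x_\gamma$ with respect to $\x_{T_0}$ is $\sh(\widehat\gamma)$.
\end{Theorem}

Our sign for $\sh$ is opposite to that of \cite{R}, so that an arc $\tau\in T_0$ has $\sh(\widehat\tau)={\bf e}_\tau$, the standard basis vector. We put $\g(\gamma)=0$ for boundary arcs.

\subsection{Co-Bongartz completions on unpunctured surfaces}

Draw all arcs so that any two are in minimal position, for instance as hyperbolic geodesics. Fix an arc $\beta$. Let $S_\beta$ be the surface obtained by cutting $S$ along $\beta$. It may be disconnected, and it has two new boundary arcs which are copies of $\beta$.

An arc or boundary arc $\alpha\neq\beta$ is cut by $\beta$ into segments $\alpha_0,\dots,\alpha_d$, where $d\geq0$. Slide the unmarked ends of $\alpha_j$ in $S_\beta$, and call the result $\alpha_j'$. By minimal position, no $\alpha_j'$ is null-homotopic. For a triangulation $T$, the {\bf co-Bongartz completion} $\T_\beta(T)$ consists of $\beta$ and all the curves $\alpha'_j$ with $\alpha\in T\setminus\{\beta\}$, viewed in $S$. This is the construction of \cite[Subsection 8.3]{C}, where the right turn is called clockwise.

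\begin{Lemma}\label{lemcut}
If $\beta\in T_0$, then $\g(\alpha)\equiv\sum_j\g(\alpha'_j)\pmod{\Z{\bf e}_\beta}$ for every arc $\alpha\neq\beta$.
\end{Lemma}

\begin{proof}
The triangles of $T_0$ also triangulate $S_\beta$. Let $\sh_\beta$ be the resulting shear vector on $S_\beta$. Cutting a normal curve along $\beta$ changes neither its corners nor its crossings with the other arcs. So modulo $\Z{\bf e}_\beta$, its shear vector is the sum of the vectors $\sh_\beta$ of its pieces.

Draw $\widehat\alpha$ by changing $\alpha$ only near its ends, where it now circles the marked point until it meets $\partial S$. If $\alpha\in T_0$, let $\widehat\alpha$ run beside $\alpha$ and cross it once. This curve is normal. It has one piece $\lambda_j$ for each segment $\alpha_j$, namely $\alpha_j$ with its marked ends pushed to the left in $S_\beta$. Any other piece arises while circling an endpoint of $\beta$. Such a piece cuts off one marked point of $S_\beta$ and contributes $0$. By Theorem \ref{thmshear},
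\[
\g(\alpha)\equiv\sum_j\sh_\beta(\lambda_j).
\]
Sliding $\lambda_j$ gives $\alpha'_j$, so up to isotopy $\lambda_j$ is the curve $\widehat{\alpha'_j}$ formed in $S_\beta$. If $\alpha'_j$ is an arc of $S_\beta$, the displayed congruence applied to $\alpha'_j$, which has a single segment, gives $\g(\alpha'_j)\equiv\sh_\beta(\lambda_j)$. If $\alpha'_j$ is a boundary arc of $S_\beta$, then $\g(\alpha'_j)\in\{0,{\bf e}_\beta\}$ and $\lambda_j$ cuts off one marked point, so the same congruence holds.
\end{proof}

\begin{Theorem}\label{thmsurface}
For every arc $\beta$ and every triangulation $T$, the set $T'=\T_\beta(T)$ is a triangulation, and $\x_{T'}=\T_{\{x_\beta\}}(\x_T)$.
\end{Theorem}

\begin{proof}
The segments of the arcs of $T$ are simple and have disjoint interiors in $S_\beta$. All ends on a given copy of $\beta$ slide in the same direction, so sliding creates no crossings. Hence $T'$ consists of pairwise compatible arcs and boundary arcs.

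Choose $T_0$ containing $\beta$, and put $J=\{{\bf e}_\beta\}$. The $g$-vectors of the arcs of $T'$ form a face $F\supseteq J$. By Lemma \ref{lemcut}, the $g$-cluster $G$ of $T$ satisfies $G\subseteq\N F+\Z J$. Proposition-Definition \ref{prounion} now shows that $F$ is the $g$-cluster $\T_J(G)$. This gives both claims.
\end{proof}

Let $\beta_1,\dots,\beta_r$ be compatible arcs, and choose $T_0$ containing them. By Theorems \ref{thmcomp}, \ref{thmcluster} and \ref{thmsurface}, the triangulation $\T_{\beta_r}\cdots\T_{\beta_1}(T)$ is independent of the order and corresponds to $\T_U(\x_T)$, where $U=\{x_{\beta_1},\dots,x_{\beta_r}\}$. This composite is the completion of a compatible set as defined in \cite{C}, so the proof of the Main Theorem is finished.

\end{document}
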